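\documentclass[12pt, a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\newcommand \dd {\,{\rm d}}
\DeclareMathOperator{\opt}{opt}

\begin{document}

\title{Random Penalties and Minimum Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of J.~W\"astlund's theorem that the cost per vertex of the minimum perfect matching converges in the mean field model of pseudo-dimension $d\geq 1$. The proof works for all $d>0$. Vertices may stay unmatched for a slightly random penalty, and a direct comparison of $n$ with $n+1$ vertices shows that the expected cost per vertex is then decreasing up to a summable error. No infinite tree, game or fixed point equation is needed.

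A separate argument recovers the replica symmetric formula for the limit.
\end{abstract}

\section{Introduction and background}

\subsection{An example}
Give each edge of the complete graph $K_n$ a length which is the square root of an independent exponential variable of mean 1. M.~M\'ezard and G.~Parisi \cite{MP85} predicted that the shortest perfect matching has length about $0.572\sqrt n$. Growth like a constant times $\sqrt n$ means, roughly, that the marginal cost of a vertex is half of the average cost.

There is a heuristic reason for this factor. An edge belongs to the optimum when its length $l$ is below a threshold $T$ determined by the other edges, and given that this happens, $l$ is about $2T/3$ on average. If the two endpoints interact only through this edge, their marginal costs add up to $2l-T$, which on average is $l/2$.

In this paper we turn this calculation into a proof that the limit exists. The main step is to bound the interaction between two vertices. It takes only a few lines once each vertex is allowed to stay unmatched at a random price.

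\subsection{Background}
The predictions of \cite{MP85} concern lengths for which $P(l<r)$ scales like $r^d$ near zero. For $d=1$, D.~Aldous proved the existence of the limit in the bipartite model \cite{A92} and later found its value \cite{A01}. W\"astlund \cite{W09, W12} proved convergence for all $d\geq 1$. He relaxed the problem by allowing unmatched vertices at a fixed penalty, coupled the graph locally to an infinite tree, and showed that a two-person game on that tree has a well-defined value. J.~Larsson \cite{L14} extended the analysis of the game to $0<d<1$.

For $d>1$, J.~Salez \cite[Proposition 1]{S15} replaced the analysis of the game by a short proof that a certain integral operator has a unique attractive fixed point. Together with W\"astlund's reduction to that statement, this is the simplest earlier proof that we know. Recently M.~Kang and M.~Liu \cite{KL26} gave a short proof of the corresponding uniqueness on Galton--Watson trees, and J.~Shkrob \cite{Sh26} solved the bipartite problem at positive temperature, with the ground state as a corollary. All these arguments pass to a local limit and solve a uniqueness problem there. Our proof of convergence does without both steps, and relies on no earlier result about random matchings.

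Several ingredients are borrowed. The relaxed problem, the recursion \eqref{recursion} and the standard Lemma~\ref{L:path} appear in \cite{W09} for constant penalties. Matchings with random vertex weights are studied as disordered monomer-dimer models in \cite{KR24, KL26}, and a bound on the total effect of deleting a vertex is used for uniformly random matchings by J.~Kahn and J.~H.~Kim \cite{KK98}. Comparing consecutive system sizes \cite{ASS03} after a small perturbation that removes correlations is a known strategy, see for instance \cite{CEGHR}. The comparison of a length with its threshold is found in the work of S.~Janson and G.~Sorkin on auctions \cite{JS13}, where it is credited to earlier unpublished work. Completing a matching by expansion follows \cite{F04, W09}, and alternating forests are used for this in \cite{Sh26}. What we believe to be new is Lemma~\ref{L:interaction} and its use to obtain the monotonicity \eqref{monotone}.

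Section~\ref{S:matching} contains the statement and the entire proof of the main result, Theorem~\ref{T:main}. Section~\ref{S:equation} is a supplement which identifies the limit, and Section~\ref{S:remarks} has some final comments.

\section{Minimum matching} \label{S:matching}

\subsection{The mean field model and the main theorem}
Fix $d>0$. The edges of $K_n$ have lengths $l_e=(nX_e)^{1/d}$, where the $X_e$ are independent exponential variables of mean 1. Thus
$$P(l_e>r)=\exp(-r^d/n) \qquad (r\geq 0).$$
For even $n$, let $M_n$ be the least total length of a perfect matching.

\begin{Thm}[W\"astlund for $d\geq 1$, Larsson for $d<1$] \label{T:main}
For each $d>0$ there is a finite constant $\beta_M(d)$ such that, as $n\to\infty$ through even values,
$$\frac{M_n}{n}\overset{\rm p}\to\beta_M(d).$$
\end{Thm}

\subsection{The diluted problem with random penalties}
Fix $\theta>1$ and $0<\epsilon\leq\theta^{-2}$. Constants in $O(\cdot)$ may depend on $d$, $\theta$ and $\epsilon$. Each vertex $v$ independently receives a \emph{penalty} $h_v$, which is equal to $\theta$ with probability $1-\epsilon$ and is otherwise uniform on $[-\theta,\theta]$. The \emph{cost} of a matching, perfect or not, is its length plus the penalties of the unmatched vertices. For a finite graph $G$ with lengths and penalties, let $C(G)$ be the minimum cost and $\opt(G)$ the matching that attains it. The lengths are independent and continuously distributed, so almost surely no two matchings have the same cost, and we ignore ties.

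The marginal cost of a vertex is $f(G,v)=C(G)-C(G-v)$. Since $v$ is either unmatched or matched to a neighbor $w$,
\begin{equation} \label{recursion}
f(G,v)=\min\bigl(h_v,\,g(G,v)\bigr),\qquad g(G,v)=\min_w\bigl(l_{vw}-f(G-v,w)\bigr),
\end{equation}
where an empty minimum is $+\infty$. We make two observations.
\begin{itemize}
\item The number $g(G,v)$ does not depend on $h_v$, and $v$ is unmatched in $\opt(G)$ exactly when $h_v<g(G,v)$.
\item We always have $f\leq\theta$. Hence $g\geq-\theta$, and so $|f|\leq\theta$.
\end{itemize}

\begin{Lemma} \label{L:path}
For each vertex $u$, at most one other vertex is matched in exactly one of $\opt(G)$ and $\opt(G-u)$.
\end{Lemma}

\begin{proof}
The symmetric difference of the two matchings consists of alternating paths and cycles. Exchanging their edges along a component that avoids $u$ would give two other matchings, of $G$ and of $G-u$, with the same sum of costs. This contradicts uniqueness of the optima. As $u$ meets at most one edge of the symmetric difference, the latter is empty or a single path starting at $u$. The vertex in question can only be the other end of this path.
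\end{proof}

\subsection{The interaction between two vertices}
For an edge $e=uv$, let $G-e$ be the graph with $e$ removed and its endpoints kept. The interaction of $u$ and $v$ through the rest of the graph is
\begin{align*}
D_e&=f(G-e,v)-f(G-u,v)\\
&=C(G-e)-C(G-u)-C(G-v)+C(G-u-v).
\end{align*}
If deleting $u$ moves the value of $g$ at $v$, then the random penalty of $v$ has a chance to fall in the gap. By Lemma~\ref{L:path} this can rarely happen, so the gap must be small.

\begin{Lemma} \label{L:interaction}
If $G$ is a complete graph on $n+1$ vertices with i.i.d.\ positive, continuously distributed lengths, then
$$E|D_e|\leq\frac{4\theta}{\epsilon n}.$$
\end{Lemma}

\begin{proof}
Fix $u$, and call a vertex $v\neq u$ \emph{affected} if it is matched in exactly one of $\opt(G-uv)$ and $\opt(G-u)$. We have $\opt(G-uv)=\opt(G)$ unless $v$ is the partner of $u$ in $\opt(G)$. By Lemma~\ref{L:path} at most two vertices are affected, so by symmetry a given $v$ is affected with probability at most $2/n$.

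Now let $e=uv$ and condition on everything except $h_v$. Let $J$ be the part of $[-\theta,\theta]$ that lies strictly between $g(G-e,v)$ and $g(G-u,v)$. Both numbers are at least $-\theta$, and $h_v\leq\theta$, so \eqref{recursion} gives $|D_e|\leq|J|$. The event $h_v\in J$ has conditional probability at least $\epsilon|J|/(2\theta)$, and implies that $v$ is affected. Therefore $\epsilon E|J|/(2\theta)\leq 2/n$.
\end{proof}

\subsection{The cost of the diluted problem}
Let $C_n=C(K_n)$ in the mean field model.

\begin{Prop} \label{P:diluted}
There is a constant $\gamma(\theta,\epsilon)$ such that $C_n/n\overset{\rm p}\to\gamma(\theta,\epsilon)$.
\end{Prop}

\begin{proof}
Put $a_n=EC_n$. We first show that
\begin{equation} \label{monotone}
\frac{a_{n+1}}{n+1}\leq\frac{a_n}{n}+O\left(\frac1{n^2}\right).
\end{equation}
Let $G$ be the complete graph on $n+1$ vertices with lengths $(nX_e)^{1/d}$, so that $EC(G-v)=a_n$ for every $v$. Write $C(G)=L+Q$, where $L$ is the length of $\opt(G)$ and $Q$ is the sum of the penalties paid.

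An edge $e=uv$ belongs to $\opt(G)$ exactly when $l_e$ is less than the threshold
\begin{equation} \label{threshold}
T_e=C(G-e)-C(G-u-v).
\end{equation}
Neither $T_e$ nor $D_e$ depends on $l_e$. Leaving $u$ and $v$ unmatched shows that $T_e\leq2\theta$, and in particular $L\leq\theta(n+1)$.

If $e\in\opt(G)$, then $C(G)=l_e+C(G-u-v)$, and the definitions give
$$f(G,u)+f(G,v)=2l_e-T_e+D_e.$$
An unmatched vertex has $f(G,v)=h_v$. Summing over the vertices,
\begin{equation} \label{identity}
\sum_v f(G,v)=Q+2L-\sum_{e\in\opt(G)}T_e+\sum_{e\in\opt(G)}D_e.
\end{equation}

The left hand side has expectation $(n+1)(EL+EQ-a_n)$. To treat the first sum on the right, note that given $l_e<t$, the density of $l_e$ is proportional to $x^{d-1}\exp(-x^d/n)$ on $(0,t)$. Without the exponential factor the mean would be $td/(d+1)$, and a decreasing factor can only lower it. Conditioning on $T_e$ for each edge in turn, we get
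$$E\sum_{e\in\opt(G)}T_e\geq\left(1+\frac1d\right)EL.$$
For the second sum, $P(l_e<2\theta)\leq(2\theta)^d/n$ and Lemma~\ref{L:interaction} give
$$E\sum_{e\in\opt(G)}|D_e|\leq\binom{n+1}2P(l_e<2\theta)\,E|D_e|=O(1).$$
Taking expectations in \eqref{identity} and rearranging therefore yields
$$nEQ+\left(n+\frac1d\right)EL\leq(n+1)a_n+O(1).$$

Multiplying all lengths in $G$ by $(1+1/n)^{1/d}$ produces the mean field model on $n+1$ vertices. Using the same matching there, and recalling that $L=O(n)$, we find
$$na_{n+1}\leq nEQ+n\left(1+\frac1n\right)^{1/d}EL=nEQ+\left(n+\frac1d\right)EL+O(1).$$
The last two displays give $na_{n+1}\leq(n+1)a_n+O(1)$, which is \eqref{monotone}. Since the errors in \eqref{monotone} are summable and $a_n/n\geq-\theta$, the sequence $a_n/n$ converges.

Finally, reveal $K_n$ in $n$ independent blocks, where block $v$ consists of $h_v$ and the lengths $l_{vw}$ with $w<v$. Changing this block leaves $C(K_n-v)$ unchanged, so it changes $C_n$ by at most $2\theta$. The increments of the Doob martingale of $C_n$ are thus bounded by $2\theta$, and ${\rm var}(C_n)\leq4\theta^2n$. Chebyshev's inequality finishes the proof.
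\end{proof}

\subsection{Perfect matching}
Let $n$ be even. The following statement holds for all matchings at once, so no edges have to be set aside for the completion.

\begin{Prop} \label{P:completing}
There is a constant $\kappa$, depending only on $d$, such that the following holds with probability at least $1-4/n$. Whenever a matching has length $L$ and leaves $U$ vertices unmatched,
$$M_n\leq L+\kappa\sqrt{nU}.$$
\end{Prop}

\begin{proof}
Call a pair $(S,W)$ of disjoint vertex sets, with $|S|=s\geq1$, \emph{admissible} if $|W|\geq n/16$ and either $W$ or its complement has at most $8s$ elements. The number of sets with at most $8s$ elements is at most $(n/s)^{8s}(1+s/n)^n\leq(3n/s)^{8s}$, so there are at most $2(3n/s)^{9s}$ admissible pairs for each $s$. Choose $b=b(d)$ so large that
$$(3x)^9\exp\left(-b^dx^{d/2}/16\right)\leq\frac1{2x}\qquad\text{for all $x\geq1$.}$$
There are at least $sn/16$ edges between $S$ and $W$, so the probability that all are longer than $b\sqrt{n/s}$ is at most $\exp(-sb^d(n/s)^{d/2}/16)$. The sum over all admissible pairs is at most
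$$2\sum_{s=1}^n\left(\frac s{2n}\right)^s\leq\frac2n\sum_{s\geq1}s2^{-s}=\frac4n.$$
We may thus assume that every admissible pair $(S,W)$ is joined by an edge of length at most $b\sqrt{n/|S|}$.

Take a matching with $2s>0$ unmatched vertices. We grow two disjoint alternating forests, each rooted at $s$ of these vertices. Their sets of \emph{outer} vertices, $A$ and $B$, initially consist of the roots. To \emph{extend} a forest, we join one of its outer vertices to a vertex $w$ outside both forests, add the matching edge at $w$, and declare the partner of $w$ outer. At all times the vertices outside the forests are matched among themselves, and at least half of the vertices in the forests are outer.

Suppose that a round starts with $|A|=|B|=t\leq n/16$. In this round we extend each forest $t$ times, always from vertices that were outer at its start. Throughout the round the forests have at most $8t\leq n/2$ vertices in total, so the set of remaining vertices forms an admissible pair with each of the two starting sets. Hence every extension can be made with a new edge of length at most $b\sqrt{n/t}$. The round doubles $t$. As soon as $t>n/16$, the pair $(A,B)$ is itself admissible, and is joined by an edge of length at most $b\sqrt{n/t}$.

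This edge and the paths from its ends back to their roots form an augmenting path, which uses at most two new edges from each round. Switching along it matches two more vertices and increases the length by at most
$$2b\sum_{j\geq0}\sqrt{\frac n{2^js}}\leq7b\sqrt{\frac ns}.$$
Doing this for $s=U/2,\dots,1$ costs at most $14b\sqrt{nU/2}\leq10b\sqrt{nU}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $\opt(K_n)$ have length $L$ and leave $U$ vertices unmatched. With high probability at most $2n/\theta^2$ penalties differ from $\theta$, each by at most $2\theta$. By Proposition~\ref{P:completing}, with high probability
$$L+\theta U-\frac{4n}\theta\leq C_n\leq M_n\leq L+\kappa\sqrt{nU}.$$
Comparing the two ends, $y=\theta\sqrt{U/n}$ satisfies $y^2-4\leq\kappa y$. Hence $y\leq\kappa+2$, and $\kappa\sqrt{nU}\leq\kappa(\kappa+2)n/\theta$. With $\delta(\theta)=(\kappa+2)^2/\theta$ it follows that with high probability
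\begin{equation} \label{close}
|M_n-C_n|\leq\delta(\theta)n\qquad\text{and}\qquad|M_n-L|\leq\delta(\theta)n.
\end{equation}
By Proposition~\ref{P:diluted}, for each $\theta$ the ratio $M_n/n$ is with high probability within $2\delta(\theta)$ of the constant $\gamma(\theta,\theta^{-2})$. Since $\delta(\theta)\to0$, these constants satisfy the Cauchy criterion as $\theta\to\infty$, and $M_n/n$ converges in probability to their limit.
\end{proof}

\section{The limit in terms of an integral equation} \label{S:equation}

\subsection{The replica symmetric formula}
The proof of Theorem~\ref{T:main} is complete. We now show that Lemma~\ref{L:interaction} also leads to the description of $\beta_M(d)$ given in \cite{W09}, where our $\theta$ is called $\theta/2$.

\begin{Thm} \label{T:formula}
For $d>0$ and $\theta>1$, exactly one non-increasing function $F_\theta:[-\theta,\theta]\to[0,1]$ satisfies
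\begin{equation} \label{integralEquation}
F(x)=\exp\left(-d\int_0^{\theta+x}l^{d-1}F(l-x)\dd l\right).
\end{equation}
Moreover,
\begin{equation} \label{formula}
\beta_M(d)=\lim_{\theta\to\infty}\frac{d^2}2\iint\limits_{\substack{|x|,|y|<\theta\\x+y>0}}(x+y)^{d-1}F_\theta(x)F_\theta(y)\dd x\dd y.
\end{equation}
\end{Thm}

We work in the compact space of probability measures on $[-\theta,\theta]$, with weak convergence metrized by the Wasserstein distance. For such a measure $\mu$, put
$$I_\mu(x)=\int(x+y)_+^d\dd\mu(y).$$
Let $V_\epsilon\mu$ be the law of $\min(h,g)$, where $h$ is a penalty and $g$ is an independent variable with $P(g>x)=\exp(-I_\mu(x))$. Here we also allow $\epsilon=0$. The measure $V_\epsilon\mu$ is jointly continuous in $(\epsilon,\mu)$, and $V_\epsilon$ reverses the stochastic order.

If $F(x)=\mu([x,\theta])$, then by Fubini's theorem the right hand side of \eqref{integralEquation} is $\exp(-I_\mu(x))$. Every non-increasing solution of \eqref{integralEquation} has this form, since it is continuous and equal to 1 at $-\theta$. So the solutions correspond to the fixed points of $V_0$.

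\subsection{Uniqueness of the fixed point}
The following is Salez's argument \cite{S15}, phrased without derivatives so that it covers every $d>0$.

\begin{Lemma} \label{L:unique}
For $0\leq\epsilon<1$, the map $V_\epsilon$ has a unique fixed point $\mu_\epsilon$.
\end{Lemma}

\begin{proof}
Iterate $V_\epsilon$ from the point mass at $-\theta$. The even iterates increase to a measure $\mu$ and the odd ones decrease to a measure $\nu\geq\mu$. We have $\mu=V_\epsilon\nu$ and $\nu=V_\epsilon\mu$, and every fixed point lies between $\mu$ and $\nu$. It suffices to show that $\mu=\nu$.

If $P(g>x)=\exp(-I_\nu(x))$, then $I_\nu(g)$ is exponential of mean 1. Hence
$$\iint(x+y)_+^d\dd\mu(x)\dd\nu(y)=E\min\bigl(I_\nu(h),I_\nu(g)\bigr)=1-E\exp(-I_\nu(h)).$$
The left hand side is symmetric in $\mu$ and $\nu$, so $E\exp(-I_\mu(h))=E\exp(-I_\nu(h))$. Since $I_\mu\leq I_\nu$ and $P(h=\theta)>0$, this gives $I_\mu(\theta)=I_\nu(\theta)$. The function $(\theta+y)^d$ is strictly increasing on $[-\theta,\theta]$ and $\mu\leq\nu$, so $\mu=\nu$.
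\end{proof}

\subsection{The limit cost}
\begin{proof}[Proof of Theorem~\ref{T:formula}]
Only \eqref{formula} remains. Fix $\theta$ and $0<\epsilon\leq\theta^{-2}$. Let $G=K_n$, fix an edge $e=uv$, and put
$$G'=G-u-v,\qquad f_1=f(G-v,u),\qquad f_2=f(G-u,v).$$
Let $\rho_n$ be the empirical distribution of the $n$ numbers $f(G,w)$. Let $\rho_n'$ be that of the $n-2$ numbers $f(G',w)$ together with two copies of $-\theta$. By \eqref{recursion} and the distribution of the lengths, $f_1$ and $f_2$ are conditionally independent given $G'$, each with law $V_\epsilon\rho_n'$.

We have $f(G,v)=f(G-e,v)$ unless $e\in\opt(G)$, an event of probability at most $1/(n-1)$. So Lemma~\ref{L:interaction} gives $E|f(G,v)-f(G-u,v)|=O(1/n)$, and the same bound applies when a second vertex is deleted. Consequently $f(G,u)-f_1$, $f(G,v)-f_2$ and the distance between $\rho_n$ and $\rho_n'$ tend to zero in probability.

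Let $\phi$ be continuous on $[-\theta,\theta]$, and put $\psi(\mu)=\int\phi\dd(V_\epsilon\mu)$. Both functions are bounded and uniformly continuous. Expanding the square and using the symmetry between the vertices,
\begin{align*}
E\Bigl(\int\phi\dd\rho_n&-\psi(\rho_n)\Bigr)^2\\
&=E\bigl[(\phi(f(G,u))-\psi(\rho_n))(\phi(f(G,v))-\psi(\rho_n))\bigr]+o(1)\\
&=E\bigl[(\phi(f_1)-\psi(\rho_n'))(\phi(f_2)-\psi(\rho_n'))\bigr]+o(1).
\end{align*}
The last expectation is zero, as we see by conditioning on $G'$. Taking a countable dense set of functions $\phi$, we conclude that every subsequential limit in distribution of $\rho_n$ is almost surely a fixed point of $V_\epsilon$. By Lemma~\ref{L:unique}, $\rho_n$ and $\rho_n'$ converge in probability to $\mu_\epsilon$. Thus the law of $(f_1,f_2)$ converges to $\mu_\epsilon\times\mu_\epsilon$.

The threshold \eqref{threshold} equals $f_1+f_2+D_e$ and is at most $2\theta$. The length $L$ of $\opt(G)$ therefore satisfies
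\begin{multline*}
\frac{EL}n=\frac{d(n-1)}{2n}\,E\int_0^{(T_e)_+}x^d\exp(-x^d/n)\dd x\\
\to\frac d{2(d+1)}\iint(x+y)_+^{d+1}\dd\mu_\epsilon(x)\dd\mu_\epsilon(y).
\end{multline*}
Since $L/n$ is bounded, \eqref{close} and Theorem~\ref{T:main} show that this limit is within $\delta(\theta)$ of $\beta_M(d)$. As $\epsilon\to0$, every limit point of $\mu_\epsilon$ is fixed by $V_0$, so $\mu_\epsilon\to\mu_0$ and the same estimate holds with $\mu_0$ in place of $\mu_\epsilon$. By Fubini's theorem the resulting expression is the one under the limit in \eqref{formula}. Letting $\theta\to\infty$ completes the proof.
\end{proof}

\section{Concluding remarks} \label{S:remarks}
For $d>1$, Salez \cite{S15} proved that one may pass to $\theta=\infty$ in \eqref{integralEquation} and in the formula for the cost. This gives the prediction of \cite{MP85} in its original form.

The paper \cite{W09} also treats the traveling salesman and edge cover problems, and we make no claim about these. In the former, deleting a vertex removes two edges of the solution, so an analog of \eqref{identity} would have to account for more than one interaction at each vertex. It would be interesting to know whether random penalties give an equally short proof there.

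\end{document}
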